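\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\eps}{\varepsilon}
\newcommand{\dens}[1]{\lVert #1\rVert}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\mQ}{\mathcal{Q}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bv}{\mathbf{v}}

\title{A Dense Neighborhood Lemma for Scores:\\ Polynomial Bounds for All Chromatic Thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The chromatic threshold $\delta_\chi(H)$ is the relative minimum degree above which $H$-free graphs have bounded chromatic number. Allen, B\"ottcher, Griffiths, Kohayakawa and Morris determined it for every graph $H$, using the Regularity Lemma. We show that the bound is always polynomial: every $n$-vertex $H$-free graph with minimum degree $(\delta_\chi(H)+\eps)n$ has chromatic number at most $\eps^{-C}$, where $C$ only depends on $H$. In particular, if $\delta_\chi(H)=0$, then the chromatic number of an $H$-free graph $G$ is polynomial in $n/\delta(G)$, however sparse $G$ is. Polynomial growth is unavoidable for every near-acyclic graph $H$.

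The proof is short and uses no regularity partition. It relies on a nonlinear form of the Dense Neighborhood Lemma of Bourneuf, Charbit and Thomass\'e, which turns fractional colorings into colorings.

We also determine the chromatic threshold of \emph{regular} $H$-free graphs for every $H$. If $\chi(H)=r\geq 3$, it is one of $\frac{r-3}{r-2}$, $\frac{3r-8}{3r-5}$ and $\frac{r-2}{r-1}$.
\end{abstract}

\section{Introduction}

Forbidding a subgraph $H$ which contains a cycle does not bound the chromatic number~\cite{Erd59}. Erd\H{o}s and Simonovits~\cite{ES73} asked how large the minimum degree must be for this to change. The \emph{chromatic threshold} $\delta_\chi(H)$ is the infimum of the reals $d>0$ such that the $H$-free graphs $G$ with $\delta(G)\geq d|V(G)|$ have bounded chromatic number. It equals $1/3$ for the triangle~\cite{Tho02} and $0$ for the pentagon~\cite{Tho07}. Cliques were settled in~\cite{GL11,Nik10}. After further progress by Lyle~\cite{Lyl11} and by \L uczak and Thomass\'e~\cite{LT10}, Allen, B\"ottcher, Griffiths, Kohayakawa and Morris~\cite{ABGKM13} found the answer for all graphs.

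Let $\chi(H)=r\geq 3$. Call $H$ \emph{near-bipartite} if deleting $r-2$ independent sets from $H$ leaves a forest. Call it \emph{near-acyclic} if these sets can be chosen so that one of them, $S$, contains at least two vertices of every odd cycle which avoids the other $r-3$. The theorem of~\cite{ABGKM13} is the middle column of Table~\ref{tab}.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{l|c|c}
\textbf{Graph $H$ with $\chi(H)=r$} & \textbf{All graphs~\cite{ABGKM13}} & \textbf{Regular graphs (Theorem~\ref{thm:regular})}\\
\hline
near-acyclic & $\frac{r-3}{r-2}$ & $\frac{r-3}{r-2}$\\
near-bipartite, not near-acyclic & $\frac{2r-5}{2r-3}$ & $\frac{3r-8}{3r-5}$\\
not near-bipartite & $\frac{r-2}{r-1}$ & $\frac{r-2}{r-1}$
\end{tabular}
\caption{The chromatic thresholds.}
\label{tab}
\end{table}

This theorem says little about the number of colors. Its proof goes through the Regularity Lemma, so at distance $\eps$ from the threshold it gives in general a tower-type bound. Good bounds are known for special graphs: a constant for cliques~\cite{BT04,GL11,Nik10}, and $O(1/\eps)$ for the pentagon~\cite{Tho07}. Recent work has replaced regularity by VC-dimension in the case of cliques~\cite{LSSX24,BCT25}. In particular, Bourneuf, Charbit and Thomass\'e~\cite{BCT25} introduced the Dense Neighborhood Lemma (DNL) and derived Thomassen's theorem on triangles from it in a few lines. We refer to~\cite{HL26} for an overview of the area, and to~\cite{Hyp26} for recent work on hypergraphs.

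Our main result is that this approach reaches every forbidden graph, and always gives a polynomial.

\begin{theorem}\label{thm:main}
For every graph $H$ with $\chi(H)\geq 3$ there is a constant $C$ such that, for all $0<\eps\leq 1/2$, every $n$-vertex $H$-free graph with minimum degree at least $(\delta_\chi(H)+\eps)n$ has chromatic number at most $\eps^{-C}$.
\end{theorem}

We prove the bound directly for the three values of Table~\ref{tab}, so we also obtain a new proof of the upper bounds of~\cite{ABGKM13}. As $\eps$ may depend on $n$, Theorem~\ref{thm:main} applies to sparse graphs too. For instance, if $H$ is $3$-chromatic and near-acyclic, then every $H$-free graph without isolated vertices satisfies
$$\chi(G)\leq \left(2n/\delta(G)\right)^{C}.$$
We have not tried to optimize $C$. The shape of the bound, however, cannot be improved.

\begin{proposition}\label{prop:lower}
For every near-acyclic graph $H$ there is $c>0$ such that, for all small enough $\eps$, there are arbitrarily large $H$-free graphs with minimum degree at least $(\delta_\chi(H)+\eps)n$ and chromatic number at least $\eps^{-c}$.
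\end{proposition}

\begin{proof}
Let $h=|V(H)|$ and $m=\lfloor 1/(2r^2\eps)\rfloor$. By~\cite{Erd59}, there is an $m$-vertex graph with girth more than $h$ and chromatic number $m^{\Omega(1)}$. Glue a private copy of $K_{s,s}$ at each of its vertices. The resulting graph has $2sm$ vertices and minimum degree at least $s$, and all its $h$-vertex subgraphs are bipartite. Take its complete join with $r-3$ independent sets of size $2sm-s$. Now all $h$-vertex subgraphs are $(r-1)$-colorable, so the graph is $H$-free. Its minimum degree is at least $\frac{r-3}{r-2}n+\frac{s}{r-2}\geq (\frac{r-3}{r-2}+\eps)n$.
\end{proof}

\subsection{From fractional colorings to colorings}

The proofs in~\cite{LT10,ABGKM13} repeatedly \emph{partition} the vertices according to their behavior on a list of sets, and every round multiplies the number of colors. We \emph{cover} the vertices instead. Given any weighting of the vertices, we look for a single set which has polynomial weight and polynomial chromatic number. This only bounds the fractional chromatic number, which is far from enough: Borsuk graphs have fractional chromatic number close to $2$ and unbounded chromatic number.

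The gap closes when the set is described by a stable numerical condition on neighborhoods. We use \emph{scores}, that is, averages of Lipschitz functions of densities such as $|A\cap N(x)|/n$. Lemma~\ref{lem:DNL} says that a fractional cover by sets $\{f\leq 0\}$, with $f$ a score, yields a small cover by the larger sets $\{f\leq 1\}$. The tool behind it is the rounding theorem of~\cite{BCT25} for partial concept classes~\cite{AHHM21}. The original DNL treats linear conditions, and we need the nonlinear ones.

\subsection{Near-acyclic graphs}

This is the hard case, both in~\cite{ABGKM13} and here. Let us sketch it for $r=3$. As in~\cite{LT10,ABGKM13}, we want edges $x_1y_1,\dots,x_\ell y_\ell$ such that each of the $2^\ell$ ways of picking one end from each edge gives a large common neighborhood.

Fix a weighting. By dependent random choice~\cite{FS11}, it has a part of polynomial weight in which almost all $\ell$-tuples have a large common neighborhood. Consider \emph{all} the vertices, whatever their weight, which behave well with respect to this part. They form a level set of a score. If this set is easy to color, we are done. Otherwise it contains a subgraph with large minimum degree, and we add a very small multiple of the degree measure of this subgraph to our weights. The added vertices may be atypical, but the proportion of bad tuples grows so slowly that it only increases by a constant factor over the whole process. In the end we have a distribution on edges from which the $x_iy_i$ can be drawn independently.

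For $r\geq 4$, all these edges must also lie in the neighborhood of a common $(r-3)$-clique. Doing this at polynomial cost is the purpose of the \emph{frames} of Section~\ref{sec:frames}.

\subsection{Regular graphs}

Restricting the definition of $\delta_\chi(H)$ to regular graphs gives the \emph{regular chromatic threshold} of $H$. O'Rourke~\cite{OR14} showed that it is $1/4$ for the triangle, and that it is at least $\frac{3r-8}{3r-5}$ for $K_r$. The matching upper bound for $K_r$ was proved in~\cite{BCT25}, where the authors expect that a much shorter argument exists. We give a short argument, and it covers all graphs.

\begin{theorem}\label{thm:regular}
The regular chromatic threshold of every graph $H$ with $\chi(H)\geq 3$ is given by the last column of Table~\ref{tab}. At distance $\eps$ above it, the chromatic number is at most $2^{\poly(1/\eps)}$.
\end{theorem}

For the first and last rows the bound is polynomial by Theorem~\ref{thm:main}. For the middle row our method only gives the exponential bound.

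\subsection*{Organisation of the paper}

Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:DNL} contains the covering and clustering lemmas, and Section~\ref{sec:trees} contains the embedding lemma. Theorem~\ref{thm:main} is proved in Section~\ref{sec:acyclic} for near-acyclic graphs, and in Section~\ref{sec:bipartite} for all other graphs. Regular graphs are treated in Section~\ref{sec:regular}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Conventions.}
From now on, $H$ is a fixed graph with $h$ vertices and chromatic number $r\geq 3$, and $p=r-2$. The graph $G=(V,E)$ has $n$ vertices and no subgraph isomorphic to $H$. We assume $0<\eps\leq 1/2$, and implicit constants depend only on $H$. We call a parameter \emph{polynomial} if it lies between $\eps^{O(1)}$ and $\eps^{-O(1)}$. A graph with no subgraph of minimum degree at least $D$ is $D$-colorable and has at most $Dn$ edges.

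\paragraph{Tuples.}
The \emph{density} of $\mA\subseteq V^k$ is $\dens{\mA}=|\mA|/n^k$. We write $N(\cdot)$ for the common neighborhood of all the vertices and tuples listed, so the empty tuple has neighborhood $V$. The set of ordered $k$-cliques is $\mK_k\subseteq V^k$, and $\mK_0$ consists of the empty tuple. If $\delta(G)\geq (1-1/k+\eps)n$, then any $k$ vertices have at least $\eps n$ common neighbors. We use this to count cliques by choosing their vertices one by one.

\paragraph{Tri-hypergraphs.}
A \emph{tri-hypergraph} on a finite set is a collection of partitions $(B,R,W)$ of this set. A set $X$ is \emph{shattered} if for every $Y\subseteq X$, some partition has $Y\subseteq B$ and $X\setminus Y\subseteq W$. The \emph{VC-dimension} is the largest size of a shattered set. A \emph{transversal} is a set meeting every $B\cup R$. A \emph{fractional transversal} is a nonnegative weighting which gives weight at least $1$ to every $B$.

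\begin{theorem}[\cite{BCT25}]\label{thm:gap}
A tri-hypergraph with VC-dimension at most $d$, where $d\geq 1$, and with a fractional transversal of total weight at most $t$, has a transversal of size $O(dt\log (2t))$.
\end{theorem}

\paragraph{Boxes.}
We need the following form of a theorem of Erd\H{o}s~\cite{Erd64}.

\begin{lemma}\label{lem:box}
Let $\mA\subseteq V^k$ have density at least $\alpha$ and let $Y\subseteq V$. If $n>kh(kh+|Y|)\alpha^{-h^k}$, then $\mA$ contains a product $W_1\times\dots\times W_k$ of pairwise disjoint $h$-subsets of $V\setminus Y$.
\end{lemma}

\begin{proof}
Draw $h$ independent uniform vertices for each coordinate. By $k$ applications of Jensen's inequality, all the $h^k$ resulting tuples are in $\mA$ with probability at least $\alpha^{h^k}$. The probability of drawing a vertex twice or a vertex of $Y$ is at most $kh(kh+|Y|)/n$.
\end{proof}

\section{Dense Neighborhood Lemmas}\label{sec:DNL}

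\subsection{Covering by level sets of scores}

A \emph{$\Lambda$-test} is a function on $V$ of the form
$$x\longmapsto \phi\left(\dens{\mA\cap N(x)^j}\right),$$
where $1\leq j\leq r$, $\mA\subseteq V^j$, and $\phi:\mathbb R\to\mathbb R$ is $\Lambda$-Lipschitz. A \emph{$\Lambda$-score} is a convex combination of $\Lambda$-tests. Multiplying a score by $a>0$ multiplies $\Lambda$ by $a$, and adding a constant leaves $\Lambda$ unchanged. It follows that the sum of a $\Lambda$-score and a $\Lambda'$-score is a $(\Lambda+\Lambda')$-score.

\begin{lemma}\label{lem:DNL}
Let $Z\subseteq V$, let $\Lambda\geq 1$ and $\rho>0$, and let $\mF$ be a family of $\Lambda$-scores. Suppose that for every probability measure $w$ on $Z$, some $f\in\mF$ satisfies $w(\{f\leq 0\})\geq\rho$. Then $Z$ is covered by $O(\Lambda^2\rho^{-1}\log(2/\rho))$ sets $\{f\leq 1\}$ with $f\in\mF$.
\end{lemma}

The VC-dimension is bounded below by the usual Rademacher argument for margins, see~\cite{SB14}. Rademacher type was used in the context of DNL in~\cite{IJN26}.

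\begin{proof}
Only the two level sets of each score matter, so we may assume that $\mF$ is finite. Form a tri-hypergraph on $\mF$ with one partition for each $x\in Z$, namely $B=\{f:f(x)\leq 0\}$ and $W=\{f:f(x)>1\}$. By the minimax theorem, it has a fractional transversal of weight $1/\rho$. Its transversals are the covers we want. By Theorem~\ref{thm:gap}, it remains to show that its VC-dimension is $O(\Lambda^2)$.

Suppose that $f_1,\dots,f_d$ are shattered. For every $\sigma\in\{-1,1\}^d$, some $x$ satisfies $\sigma_i(f_i(x)-1/2)\geq 1/2$ for all $i$. Hence, for uniformly random signs,
$$\E\max_x\sum_i\sigma_if_i(x)\geq d/2.$$
The left side is convex in each $f_i$, so the inequality also holds for some $\Lambda$-tests $t_1,\dots,t_d$.

Let $\Psi(x)$ be the vector of $\bigoplus_{j=1}^rL^2(V^j)$ whose components are the indicators of the sets $N(x)^j$, where each $V^j$ carries the uniform probability measure. This vector has norm at most $\sqrt r$. We can write $t_i(x)=\phi_i(\langle\Psi(x),u_i\rangle)$, where $u_i$ has norm at most $1$. The contraction principle~\cite[Lemma~26.9]{SB14} says that removing $\Lambda$-Lipschitz functions $\phi_i$ from such an expected maximum costs a factor of at most $\Lambda$. Thus
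$$d/2\leq\Lambda\,\E\max_x\Big\langle\Psi(x),\sum_i\sigma_iu_i\Big\rangle\leq\Lambda\sqrt{rd},$$
and $d\leq 4r\Lambda^2$.
\end{proof}

\subsection{Clustering}

The next lemma is a spectral variant of the clustering results of~\cite{BCT25}. It is only used for regular graphs.

\begin{lemma}\label{lem:cluster}
Let $(u_x)_{x\in V}$ be vectors of norm at most $1$ in a Euclidean space, and let $0<\gamma\leq 1$. Then $V$ has a partition into at most $(3/\sqrt\gamma)^{1/\gamma}$ clusters such that $\E_z\langle u_x-u_y,u_z\rangle^2\leq 8\gamma$ whenever $x$ and $y$ share a cluster. Here $z$ is uniform in $V$.
\end{lemma}

\begin{proof}
The positive semidefinite matrix $M=\E_zu_zu_z^{T}$ has trace at most $1$. The eigenvalues larger than $\gamma$ therefore span a subspace of dimension at most $1/\gamma$. Let $P$ be the projection on this subspace. Partition its unit ball into at most $(3/\sqrt\gamma)^{1/\gamma}$ sets of diameter at most $2\sqrt\gamma$, and classify $x$ according to $Pu_x$. For $x,y$ in the same cluster and $u=u_x-u_y$, we get $\langle u,Mu\rangle\leq |Pu|^2+\gamma|u|^2\leq 8\gamma$.
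\end{proof}

\section{From edges to trees}\label{sec:trees}

Let $\pi$ be a symmetric probability measure on the ordered edges of $G$, with marginal $\mu$. We say that $\pi$ is \emph{$D$-spread} if $\pi(x,y)\leq\mu(x)/D$ for all $x,y$. Summing over $x$ then gives $\mu(y)\leq 1/D$, so $n\geq D$. The uniform measure on the ordered edges of a subgraph with minimum degree at least $D$ is $D$-spread. So is any mixture of such measures.

In this section, each tree has at least one edge and comes with its bipartition. Its edges are directed from the first side to the second side.

\begin{lemma}\label{lem:embed}
For all trees $T_1,\dots,T_\ell$ and every $k\geq 1$, there is a constant $C$ with the following property. Let $0<\alpha\leq 1/2$ and let $\pi$ be $D$-spread, with $D\geq\alpha^{-C}$. Let $F_1(\omega),\dots,F_\ell(\omega)\subseteq V^2$ be given for each $\omega\in V^k$, and suppose that
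$$\E_\omega\prod_{j=1}^{\ell}\pi(F_j(\omega))\geq\alpha$$
for a uniform $\omega$. Then $G$ contains copies of $T_1,\dots,T_\ell$ and sets $W_1,\dots,W_k$ of size $h$, all pairwise disjoint, such that for every $j$ and every $\omega\in W_1\times\dots\times W_k$, all edges of the copy of $T_j$ belong to $F_j(\omega)$.
\end{lemma}

\begin{proof}
For a tree $T$, let $\pi^T$ be the law of the branching random walk indexed by $T$ in which every edge has law $\pi$. That is,
$$\pi^T(\varphi)=\prod_{uv\in E(T)}\pi(\varphi(u),\varphi(v))\Big/\prod_{u\in V(T)}\mu(\varphi(u))^{\deg(u)-1}.$$
We claim that, for any $F\subseteq V^2$, this walk sends all edges into $F$ with probability $q\geq\pi(F)^{e(T)}$. This is the entropy proof of Sidorenko's inequality for trees, see~\cite{Sze14}. We may assume $\pi(F)>0$. Let $\nu$ be $\pi$ conditioned on $F$. Let $\nu^T$ be the walk in which every directed edge has law $\nu$, and let $\nu_u$ be its marginal at $u$. Since $\nu^T$ is supported on our event, the Kullback--Leibler divergence satisfies
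$$\log\frac1q\leq \mathrm{KL}(\nu^T\|\pi^T)=e(T)\,\mathrm{KL}(\nu\|\pi)-\sum_u(\deg(u)-1)\,\mathrm{KL}(\nu_u\|\mu)\leq e(T)\log\frac1{\pi(F)}.$$

Let $t$ be the total number of vertices of the trees. Draw $\omega$ and the walks $\pi^{T_1},\dots,\pi^{T_\ell}$ independently. Say that $\omega$ is \emph{good} if each $T_j$ has all its edges sent into $F_j(\omega)$. By the claim and Jensen's inequality, this has probability at least $\alpha^t$.

Now expose the images of the vertices one by one, parents first. Each image takes any given value with conditional probability at most $1/D$. So two images coincide with probability at most $t^2/D$, which is at most $\alpha^t/2$ when $C$ is large. Hence there are disjoint copies of the trees for which the good $\omega$ have density at least $\alpha^t/2$. Since $n\geq D$, Lemma~\ref{lem:box} applies for $C$ large, with $Y$ the vertex set of these copies.
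\end{proof}

\section{Near-acyclic graphs}\label{sec:acyclic}

In this section $H$ is near-acyclic and $\delta(G)\geq(1-1/p+\eps)n$. Set $\kappa=\eps^{p-1}/2$. Since any $p$ vertices have $\eps n$ common neighbors,
\begin{equation}\label{eq:pairs}
\dens{\mK_{p-1}\cap N(x,y)^{p-1}}\geq 2\kappa\qquad\text{for all }x,y\in V.
\end{equation}

\subsection{Frames}\label{sec:frames}

A \emph{frame} is a pair $(\mQ,g)$, where $\mQ\subseteq\mK_{p-1}$ and $g$ is a nonnegative $(1/\eps)$-score, such that
$$\dens{\mQ\cap N(x,y)^{p-1}}\geq\kappa\qquad\text{whenever }g(x)\leq 3\text{ and }g(y)\leq 3.$$
For instance, $(\mK_{p-1},0)$ is a frame. To run dependent random choice, we need frames in which every clique is complete to one of a few random vertices. Given $\ba=(a_1,\dots,a_m)\in V^m$, we say that $(\ba,\mQ,g)$ \emph{captures} a vertex $v$ if $(\mQ,g)$ is a frame, $g(v)\leq 1$, and $v\in N(\ba)$.

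\begin{lemma}\label{lem:frame}
There are an integer $m=O(\log(1/\eps))$, a polynomial $\rho>0$ and a random triple $(\ba,\mQ,g)$ such that:
\begin{itemize}
\item $\ba$ is uniform in $V^m$, and for every $Q\in\mQ$ some $a_i$ lies in $N(Q)$;
\item every vertex is captured with probability at least $2\rho$.
\end{itemize}
\end{lemma}

\begin{proof}
If $p=1$, take $m=1$, $\mQ=\mK_0$, $g=0$ and $\rho=\eps/2$. Now let $p\geq 2$, and set
$$c=(2p)^{1-p},\qquad m_0=\lceil 80p/c\rceil,\qquad m=\lceil m_0\ln(4/\kappa)\rceil,\qquad \zeta=\min(\kappa,c)/2.$$
Draw $\ba$, and independently toss a fair coin. On heads, let $U=V$. On tails, let $U=V\setminus N(Q_0)$ for a uniform $Q_0\in V^{p-1}$. Let $\mQ$ be the set of all $Q\in\mK_{p-1}\cap U^{p-1}$ such that $N(Q)$ contains some $a_i$. On heads, or if $\mQ$ is empty, let $g=0$. Otherwise let
$$g(x)=10\,\dens{\mQ\setminus N(x)^{p-1}}\big/\dens{\mQ}.$$

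Fix a vertex $v$. As $\delta(G)\geq n/2$, the event $v\in N(\ba)$ has probability at least $2^{-m}$, which is polynomial. We condition on this event, so the $a_i$ are independent and uniform in $N(v)$. For $Q\in V^{p-1}$, let $o(Q)=\dens{N(v,Q)}$. Then $o(Q)\geq\eps$, and each $a_i$ lies in $N(Q)$ with probability at least $o(Q)$. Let $o^*\geq\eps$ be the least value such that the tuples with $o(Q)\leq o^*$ have density at least $\zeta$. The tuples with $o(Q)<o^*$ have density less than $\zeta$.

\medskip
\noindent\emph{Case 1: $o^*\geq 1/m_0$.} Assume that the coin shows heads. A clique with $o(Q)\geq o^*$ fails to be in $\mQ$ with probability at most $e^{-m/m_0}\leq\kappa/4$. By Markov's inequality, with probability at least $1/2$ we have $\dens{\mK_{p-1}\setminus\mQ}\leq\zeta+\kappa/2\leq\kappa$. Then $(\mQ,0)$ is a frame by~\eqref{eq:pairs}, and $v$ is captured.

\medskip
\noindent\emph{Case 2: $o^*<1/m_0$.} With probability at least $\zeta/2$, the coin shows tails and $o(Q_0)\leq o^*$. Assume this. We have $\dens{N(Q_0)}\geq 1/p\geq\dens{V\setminus N(v)}$, and all of $N(Q_0)$, up to a set of density $o^*$, lies in $V\setminus N(v)$. Therefore
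$$\dens{U\setminus N(v)}\leq o^*\qquad\text{and}\qquad\dens{U}\geq 1-1/p-o^*.$$
Any $p-2$ vertices thus have at least $(1/p-o^*)n\geq n/(2p)$ common neighbors in $U$, which gives $\dens{\mK_{p-1}\cap U^{p-1}}\geq c$. Among these cliques, those with $o(Q)\geq o^*$ have density at least $c/2$. Each of them belongs to $\mQ$ with probability at least $1-(1-o^*)^{m_0}\geq m_0o^*/2$. So $\E\dens{\mQ}\geq 20po^*$. As $\dens{\mQ}\leq 1$, with probability at least $10po^*\geq\eps$ we have
$$\dens{\mQ}\geq 10po^*.$$

When this holds, $g$ is a $(1/\eps)$-test. Also $g(v)\leq 1$, since $\dens{\mQ\setminus N(v)^{p-1}}\leq po^*$. Finally, two vertices with $g\leq 3$ are each complete to at least $7/10$ of $\mQ$, so they are both complete to a subset of density at least $\frac4{10}\dens{\mQ}\geq\kappa$. Hence $v$ is captured.

\medskip
In both cases $v$ is captured with probability at least $2^{-m}\zeta\eps/4$.
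\end{proof}

\subsection{Finding one easily colored level set}

Let $S$ and the other $p-1$ independent sets of $H$ be as in the definition of a near-acyclic graph. Let $T_1,\dots,T_\ell$ be the components of the remaining forest, where we enlarge each isolated vertex to an edge. No vertex of $S$ has neighbors on both sides of the same $T_j$, as this would create an odd cycle with a single vertex in $S$.

Let $C$ be given by Lemma~\ref{lem:embed} for these trees and for $k=p-1+2^\ell$. With $m$ and $\rho$ as in Lemma~\ref{lem:frame}, define in this order
$$\eta=\frac{\kappa^\ell}{2^{\ell+2}e^{7\ell}},\qquad \xi=\frac{\eta\rho^{\ell+1}}{m},\qquad \alpha=\frac{\kappa^\ell}{2}\Big(\frac\xi2\Big)^{2^\ell},\qquad D=\lceil\alpha^{-C}\rceil,\qquad \Lambda=\frac1\eps+\frac{2^\ell}{\eta\xi}.$$
All these parameters are polynomial.

\begin{lemma}\label{lem:levelset}
For every probability measure $w$ on $V$, there is a $\Lambda$-score $f$ such that $w(\{f\leq 0\})\geq\rho/2$ and $\{f\leq 1\}$ induces a $D$-colorable subgraph.
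\end{lemma}

\begin{proof}
Suppose that there is no such score. We find a copy of $H$ in three steps.

\medskip
\noindent\emph{Step 1: dependent random choice.} Draw $(\ba,\mQ,g)$ as in Lemma~\ref{lem:frame}, and let $X$ be the set of captured vertices. Since $\E\,w(X)\geq 2\rho$, we have $w(X)\geq\rho$ with probability at least $\rho$.

Call a pair $(Q,\bv)\in V^{p-1}\times V^\ell$ \emph{bad} if $\dens{N(Q,\bv)}<\xi$. If $(Q,\bv)\in\mQ\times X^\ell$, then some $a_i$ lies in $N(Q,\bv)$. For a fixed bad pair, this happens with probability at most $m\xi$. Measure pairs using the uniform measure for $Q$ and $w^{\otimes\ell}$ for $\bv$. The bad pairs in $\mQ\times X^\ell$ then have expected measure at most $m\xi$. We can therefore fix an outcome for which $w(X)\geq\rho$ and this measure is at most $m\xi/\rho$. As $X$ is nonempty, $(\mQ,g)$ is a frame.

Let $\lambda_0$ be $w$ conditioned on $X$. Let $\phi(s)=\max(0,1-s/\xi)$, and define a symmetric function $b:V^\ell\to[0,1]$ by
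$$b(\bv)=\frac1{n^{p-1}}\sum_{Q\in\mQ}\phi\left(\dens{N(Q,\bv)}\right).$$
For a measure $\lambda$ on $V$ of total mass at most $2$, write
$$b(\lambda)=\int b\,d\lambda^{\otimes\ell}\qquad\text{and}\qquad b_\lambda(x)=\int b(x,\cdot)\,d\lambda^{\otimes(\ell-1)}.$$
Then $b_\lambda$ is a $(2^\ell/\xi)$-score. Our choice of outcome gives $b(\lambda_0)\leq m\xi/\rho^{\ell+1}=\eta$.

\medskip
\noindent\emph{Step 2: growing a measure on edges.} Let $L=\lceil 3^\ell/\eta\rceil$ and $\beta_i=\eta(1+7\ell/L)^i$. We construct measures $\lambda_0\leq\lambda_1\leq\dots\leq\lambda_L$ such that $\lambda_i$ has total mass $1+i/L$ and $b(\lambda_i)\leq\beta_i$.

Given $\lambda_i$ with $i<L$, consider the $\Lambda$-score
$$f=g+\frac{b_{\lambda_i}}{2\beta_i}-2.$$
Since $\lambda_0\leq\lambda_i$, we have $\int b_{\lambda_i}\,d\lambda_0\leq b(\lambda_i)\leq\beta_i$. So $b_{\lambda_i}\leq 2\beta_i$ on a set of $\lambda_0$-measure at least $1/2$. As $g\leq 1$ on $X$, it follows that $w(\{f\leq 0\})\geq\rho/2$.

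By assumption, $\{f\leq 1\}$ is not $D$-colorable, so it contains a subgraph with minimum degree at least $D$. All vertices of this subgraph satisfy $g\leq 3$ and $b_{\lambda_i}\leq 6\beta_i$. Let $\pi_i$ be the uniform measure on its ordered edges, let $\mu_i$ be the marginal of $\pi_i$, and set $\lambda_{i+1}=\lambda_i+\mu_i/L$. Expand $b(\lambda_{i+1})$ according to the number of coordinates drawn from $\mu_i$. The terms with at least two such coordinates contribute at most $3^\ell/L^2\leq\beta_i/L$. Hence
$$b(\lambda_{i+1})\leq\beta_i+\frac\ell L\cdot 6\beta_i+\frac{\beta_i}L\leq\beta_{i+1}.$$

Let $\pi$ be the average of $\pi_0,\dots,\pi_{L-1}$, and let $\mu$ be its marginal. Then $\pi$ is $D$-spread, and both ends of each edge in its support satisfy $g\leq 3$. Since $\mu\leq\lambda_L$, we also have $b(\mu)\leq e^{7\ell}\eta$.

\medskip
\noindent\emph{Step 3: embedding $H$.} Draw edges $(x_1,y_1),\dots,(x_\ell,y_\ell)$ from $\pi$ and a uniform $Q\in V^{p-1}$, all independently. By the definition of a frame and Jensen's inequality, the probability that $Q\in\mQ$ and that all the $x_j$ and $y_j$ lie in $N(Q)$ is at least $\kappa^\ell$.

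For $I\subseteq[\ell]$, let $\bv_I$ be the tuple whose $j$-th entry is $x_j$ if $j\in I$ and $y_j$ otherwise. It has law $\mu^{\otimes\ell}$. So the probability that $Q\in\mQ$ and $\dens{N(Q,\bv_I)}\leq\xi/2$ is at most $2b(\mu)$. Summed over all $I$, this is at most $2^{\ell+1}e^{7\ell}\eta=\kappa^\ell/2$.

Now draw an independent uniform vertex $z_I$ for each $I\subseteq[\ell]$. With probability at least $\alpha$, the tuple $Q$ is a clique, all the $x_j$ and $y_j$ lie in $N(Q)$, and $z_I\in N(Q,\bv_I)$ for every $I$. Write $\omega=(Q,(z_I)_I)\in V^k$. Let $F_j(\omega)$ be empty unless $Q$ is a clique complete to all the $z_I$. In that case, let it consist of the pairs $(x,y)\in N(Q)^2$ such that $x$ is adjacent to every $z_I$ with $j\in I$, and $y$ is adjacent to every $z_I$ with $j\notin I$. We have just shown that $\E_\omega\prod_j\pi(F_j(\omega))\geq\alpha$.

Lemma~\ref{lem:embed} provides copies of the $T_j$, together with $h$-sets $W_1,\dots,W_{p-1}$ and $(S_I)_{I\subseteq[\ell]}$, all disjoint. Each $W_i$ is complete to all the other sets and to all the trees. Each $S_I$ is complete to the first side of $T_j$ if $j\in I$, and to its second side otherwise. Map each $s\in S$ into $S_I$, where $I$ is the set of indices $j$ such that $s$ has a neighbor on the first side of $T_j$. Map the other $p-1$ independent sets into the $W_i$. This gives a copy of $H$ in $G$, a contradiction.
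\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for near-acyclic $H$]
Apply Lemma~\ref{lem:DNL} with $Z=V$ to the family of scores given by Lemma~\ref{lem:levelset}. It covers $V$ by polynomially many $D$-colorable sets.
\end{proof}

\section{The other graphs}\label{sec:bipartite}

\subsection{Above the Tur\'an density}

Let $H$ be arbitrary, and suppose that $\delta(G)\geq(\frac{r-2}{r-1}+\eps)n$. Then $\dens{\mK_r}\geq\eps^r$. Since $G$ is $H$-free, Lemma~\ref{lem:box} shows that $n$ is polynomial. This proves Theorem~\ref{thm:main} when $H$ is not near-bipartite.

\subsection{Heavy edges}

In the rest of this section, $H$ is near-bipartite. Following~\cite{BCT25}, we compare two vertices by counting the cliques that they both extend:
$$s(x,y)=\dens{\mK_p\cap N(x,y)^p}.$$
For a fixed $y$, this is a $1$-test in $x$. Given $0<\theta\leq 1/2$, an edge $xy$ is \emph{heavy} if $s(x,y)\geq\theta$. A vertex is \emph{exceptional} if it lies in at least $\theta n$ heavy edges.

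\begin{lemma}\label{lem:heavy}
There is $D=\theta^{-O(1)}$ such that the heavy edges form a $D$-colorable graph with at most $Dn$ edges. In particular, there are at most $2D/\theta$ exceptional vertices.
\end{lemma}

\begin{proof}
Let $T$ be a tree containing the forest which remains after deleting $p$ suitable independent sets from $H$. Let $C$ be given by Lemma~\ref{lem:embed} for $T$ and $k=p$, and let $D=\lceil\theta^{-C}\rceil$. Suppose that some subgraph made of heavy edges has minimum degree at least $D$, and let $\pi$ be uniform on its ordered edges. Set $F(\omega)=N(\omega)^2$ for $\omega\in\mK_p$, and $F(\omega)=\emptyset$ otherwise. Then $\E_\omega\pi(F(\omega))\geq\theta$. So $G$ contains the complete join of $T$ with $p$ independent sets of size $h$, and hence contains $H$.
\end{proof}

For $K_r$-free graphs, both cases of the next lemma appear in~\cite{BCT25}. Our proof only uses the minimum degree, and it treats the two cases together.

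\begin{lemma}\label{lem:far}
Let $k\in\{2,3\}$ and $\sigma=\eps^{p+1}/(p+3)^3$. If $\delta(G)\geq(1-\frac{k}{kp+1}+\eps)n$, then for all $x_1,\dots,x_{p+k}\in V$ there are $i\neq j$ with $s(x_i,x_j)\geq\sigma$.
\end{lemma}

\begin{proof}
Let $c=\frac{k}{kp+1}-\eps$, so that every vertex is nonadjacent to at most $cn$ vertices. For $v\in V$, let $S(v)=\{i:v\notin N(x_i)\}$. Let $M$ be the nondecreasing rearrangement of $|S(\cdot)|$ on $[0,1]$, and note that $\int M\leq(p+k)c$.

For $1\leq j\leq p+1$, let $t_j=(j-1)c+\eps$ and $m_j=M(t_j)$. The vertices with $|S(v)|\leq m_j$ have density at least $t_j$. Choosing vertices one by one, we see that the cliques $(q_1,\dots,q_{p+1})$ with $|S(q_j)|\leq m_j$ for all $j$ have density at least $\eps^{p+1}$. We show that in each of them, some $p$ of the sets $S(q_j)$ have a union of size at most $p+k-2$. The corresponding $p$-clique is then complete to two of the $x_i$, and the lemma follows by the pigeonhole principle.

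This is clear if $m_1+\dots+m_p\leq p+k-2$. Otherwise $m_{p+1}\geq m_p\geq 2$. Since $1-t_{p+1}>c/k$ and $M$ is nondecreasing,
$$m_1+\dots+m_p+\frac{m_{p+1}}{k}<\frac1c\int M\leq p+k.$$
This forces $k=3$, $m_{p+1}=2$ and $m_1+\dots+m_p=p+2$.

We now have $p+1$ subsets of $[p+3]$, each of size at most $2$, with total size at most $p+4$. Suppose that any $p$ of them cover at least $p+2$ elements. Removing a largest set shows that the total size is exactly $p+4$, so at least three of the sets have size $2$. After removing any one of these three, the remaining sets must be pairwise disjoint. Thus all the sets are pairwise disjoint, which is impossible in $[p+3]$.
\end{proof}

\subsection{Near-bipartite graphs}

\begin{proof}[Proof of Theorem~\ref{thm:main} for near-bipartite $H$ which are not near-acyclic]
Here $\delta(G)\geq(1-\frac2{2p+1}+\eps)n$. Let $\sigma$ be as in Lemma~\ref{lem:far}, let $\theta=\sigma/(4p)$, and let $D$ be as in Lemma~\ref{lem:heavy}. We may assume that $n\geq 8p^2D\eps^{-p}$, since otherwise $n$ is polynomial. For each clique $K=(q_1,\dots,q_p)$ with no heavy edge, consider the $(4p/\sigma)$-score
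$$f_K(x)=\frac4\sigma\sum_{i=1}^ps(x,q_i)-1.$$
If $f_K(x)\leq 1$ and $f_K(y)\leq 1$, then Lemma~\ref{lem:far} applied to $x,y,q_1,\dots,q_p$ gives $s(x,y)\geq\sigma$. So all edges inside $\{f_K\leq 1\}$ are heavy, and this set is $D$-colorable.

Let $Z$ be the set of non-exceptional vertices, and let $x\in Z$. The $p$-cliques in $N(x)$ have density at least $\eps^p$. Those containing a heavy edge have density at most $2p^2D/n\leq\eps^p/4$. Those joined to $x$ by a heavy edge have density at most $p\theta\leq\eps^p/4$. Every other such clique $K$ satisfies $f_K(x)\leq 0$. By averaging, the hypothesis of Lemma~\ref{lem:DNL} holds with $\rho=\eps^p/2$. So $Z$ is covered by polynomially many $D$-colorable sets. We give a new color to each of the at most $2D/\theta$ remaining vertices.
\end{proof}

\section{Chromatic thresholds of regular graphs}\label{sec:regular}

\subsection{The upper bound}

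By Theorem~\ref{thm:main}, only the middle row of Table~\ref{tab} needs an upper bound. As in~\cite{BCT25}, we cluster the vertices and study the union of the neighborhoods of an edge inside a cluster. The new point is to bound the number of edges in this union with the Caro--Wei inequality, see~\cite{AS16}. This inequality says that the clique number of a graph is at least $\sum_v1/\bar d(v)$, where $\bar d(v)$ counts the vertices not adjacent to $v$, including $v$ itself.

\begin{lemma}\label{lem:regular}
If $H$ is near-bipartite and $G$ is $(1-c)n$-regular with $c\leq\frac3{3p+1}-\eps$, then $\chi(G)\leq 2^{\poly(1/\eps)}$.
\end{lemma}

\begin{proof}
If $c<1/r$, then $n=O(1)$ by the beginning of Section~\ref{sec:bipartite}. So assume $c\geq 1/r$. Let $\sigma$ be as in Lemma~\ref{lem:far}, and set
$$t=\lceil 2r/\eps\rceil,\qquad \theta=\min\Big(\frac\sigma2,\ \frac{\eps}{40r^2t^r}\Big).$$
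Let $D$ be as in Lemma~\ref{lem:heavy}. We may assume that $n\geq 2r^2D/\theta$.

We have $s(x,z)=\langle u_x,u_z\rangle$, where $u_x\in L^2(V^p)$ is the indicator of $\mK_p\cap N(x)^p$. Apply Lemma~\ref{lem:cluster} with $\gamma=\theta\sigma^2/32$. We get $2^{\poly(1/\eps)}$ clusters. If $x$ and $y$ share a cluster, then $|s(x,z)-s(y,z)|\leq\sigma/2$ for all but at most $\theta n$ vertices $z$.

By Lemma~\ref{lem:heavy}, it suffices to show that every edge $xy$ between non-exceptional vertices of the same cluster is heavy. Suppose that $xy$ is not. Let $U=N(x)\cup N(y)$ and $I=N(x)\cap N(y)$.

The $p$-cliques in $I$ have density less than $\theta$. All but at most $3\theta n$ vertices $z\in U$ satisfy both $s(x,z)<\sigma$ and $s(y,z)<\sigma$. By Lemma~\ref{lem:far} with $k=3$, every $(p+1)$-clique in $U$ contains one of the remaining vertices or a heavy edge. So these cliques have density at most $4r\theta$.

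Sample $t$ independent uniform vertices, treating repeated vertices as nonadjacent twins. Let $U'$ and $I'$ be the parts of the sample lying in $U$ and $I$. Except with probability at most $5r\theta t^r\leq\eps/(8r)$, there is no $(p+1)$-clique in $U'$ and no $p$-clique in $I'$. In that case, with $\bar d$ computed in $U'$, the Caro--Wei inequality gives
$$\sum_{v\in U'}\frac1{\bar d(v)}\leq p\qquad\text{and}\qquad\sum_{v\in I'}\frac1{\bar d(v)}\leq p-1.$$
Fix $0\leq\lambda\leq c$. We use the inequality $\bar d/t\geq 2a-a^2t/\bar d$, with $a=c$ on $I'$ and $a=\lambda$ on $U'\setminus I'$. Summing gives
$$\frac1{t^2}\sum_{v\in U'}\bar d(v)\geq 2c\frac{|I'|}t+2\lambda\frac{|U'\setminus I'|}t-(p-1)c^2-\lambda^2.$$
The right side is always at most $2$. Let $\bar e$ be the density of the nonadjacent pairs in $U^2$, including the diagonal. The left side has expectation at most $\bar e+1/t$. Taking expectations, we obtain
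\begin{equation}\label{eq:low}
\bar e>2c\dens{I}+2\lambda\dens{U\setminus I}-(p-1)c^2-\lambda^2-\eps/r.
\end{equation}

Let $R=V\setminus U$ and $\dens{U\setminus I}=2u$. By regularity, $\dens{I}=1-c-u$ and $\dens{R}=c-u$, so $0\leq u\leq c$. The nonadjacent pairs in $U\times V$ have density $c\dens{U}$. Those in $U\times R$ have density at least $c\dens{R}-\dens{R}^2$. Therefore
\begin{equation}\label{eq:up}
\bar e\leq c(1-2c+2u)+(c-u)^2.
\end{equation}
Comparing~\eqref{eq:low} and~\eqref{eq:up} yields
$$\eps/r>c(1-pc)+\left(4\lambda u-\lambda^2-2cu-u^2\right).$$
If $u\leq c/2$, take $\lambda=2u$. The bracket is then $3u^2-2cu\geq-c^2/3$. If $u>c/2$, take $\lambda=c$. The bracket is then $-(c-u)^2\geq-c^2/4$. In both cases
$$\eps/r>c\left(1-(p+1/3)c\right)\geq c\eps\geq\eps/r,$$
a contradiction.
\end{proof}

\subsection{The constructions}

If $G_0$ is $d_0$-regular on $n_0$ vertices, then its complete join with $j$ independent sets of size $n_0-d_0$ is regular. Its relative degree is
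$$1-\frac{n_0-d_0}{n_0+j(n_0-d_0)}.$$

First let $G_0$ be a regular graph with girth more than $h$ and large chromatic number~\cite{LPS88}. By taking disjoint copies, we can make $d_0/n_0$ arbitrarily small. For $j=r-3$, all $h$-vertex subgraphs of the join are $(r-1)$-colorable. For $j=r-2$, all of them become forests after deleting $r-2$ independent sets. This gives the lower bounds in the first and last rows of Table~\ref{tab}.

For the middle row we follow O'Rourke~\cite{OR14}, starting from the Borsuk--Hajnal graphs with large girth of~\cite{LT10,ABGKM13}. They provide, for all $k$ and all small $\eps>0$, a graph on $B\cup Y$ with the following properties:
\begin{itemize}
\item $Y$ is independent, while $B$ induces a graph with girth more than $h$ and chromatic number at least $k$;
\item every vertex of $B$ has at least $(1/2-\eps)|Y|$ neighbors in $Y$;
\item no vertex of $Y$ is adjacent to both ends of an odd path in $B$ of length at most $h$.
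\end{itemize}
We may assume that the graph induced on $B$ has no isolated vertex. The three properties survive blowing up $Y$, and replacing $B$ by disjoint copies attached to the same set $Y$.

Take $j$ copies of $B$, with $j$ large. Let $B'$ be their union and let $d_0=2e(B')$, so that $|B'|\leq d_0$. Blow up $Y$ so that
$$\frac{d_0}{1/2-\eps}\leq|Y|\leq\frac{d_0}{1/2-2\eps}.$$
Delete edges between $B'$ and $Y$ until every vertex of $B'$ has degree exactly $d_0$. There are then $(|B'|-1)d_0$ such edges.

Add an independent set $Z$ of size $|Y|-|B'|+1\geq d_0$. In total, the vertices of $Y$ need $d_0|Z|$ more edges to reach degree $d_0$. Process them in turn, joining each one to as many vertices of $Z$ as it needs, taken consecutively in a fixed cyclic order. The resulting graph $G_0$ is $d_0$-regular, has $n_0=2|Y|+1$ vertices, and has chromatic number at least $k$.

Any $h$ vertices of $G_0$ outside $Y$ induce a forest, and every odd cycle of length at most $h$ has at least two vertices in $Y$. So if $H$ were contained in the join of $G_0$ with $r-3$ independent sets, it would be near-acyclic. Finally, $d_0/n_0$ tends to $1/4$ as $\eps\to 0$ and $j\to\infty$, so the relative degree of the join tends to $\frac{3r-8}{3r-5}$. Together with Lemma~\ref{lem:regular}, this proves Theorem~\ref{thm:regular}.

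\end{document}
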